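# Edge-maximal graphs on surfaces: a 2g upper bound and linear lower bounds for all surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kainen asked by how many edges an edge-maximal graph on a surface of Euler genus $g$ can fall short of a triangulation. For non-complete graphs we improve the upper bound from $3g-1$ to $2g$. On orientable surfaces we double the lower bound, from $\lfloor g/4\rfloor$ to $2\lfloor g/4\rfloor$. On non-orientable surfaces, where no unbounded lower bound was known, we prove the lower bound $\lfloor g/5\rfloor$. Thus the answer is $\Theta(g)$ for all surfaces.

## 1. Introduction

Graphs are simple, and surfaces are closed and connected. We write $\mathbb S_h$ for the orientable surface of Euler genus $2h$, and $\mathbb N_g$ for the non-orientable surface of Euler genus $g$.

A graph $G$ is *edge-maximal on* $\Sigma$ if $G$ embeds in $\Sigma$ but $G+e$ does not, for every non-edge $e$. If $G$ has $n\ge3$ vertices and $m$ edges and embeds in a surface of Euler genus $g$, its *deficiency* on that surface is
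$$3(n+g-2)-m\ \ge\ 0 .$$
This is the number of edges by which $G$ is short of a triangulation. Let $D(\Sigma)$ be the largest deficiency of a non-complete edge-maximal graph on $\Sigma$. The problem of estimating it goes back to Kainen [4].

**Previous results.**

* McDiarmid and Wood [5] proved $D(\Sigma)\le 84g$, and $D(\Sigma)\le 67g$ for orientable $\Sigma$.
* Davies and Thomassen [2], building on work of Skupień, proved that every edge-maximal *embedding* has at least $3n-6$ edges, and characterised equality. This is sharp for embeddings. It gives the best previous upper bound, $D(\Sigma)\le 3g-1$ for $g\geq1$.
* Davies and Pfender [1] settled the surfaces with $g\le 2$, and proved the best previous lower bound, $D(\mathbb S_h)\ge\lfloor h/2\rfloor$.
* On non-orientable surfaces, the only previous non-complete examples of positive deficiency that I know of are Franklin's $K_7-e$ on $\mathbb N_2$ and two 8-vertex graphs of Ringel on $\mathbb N_3$ (see [1]). Each has deficiency 1.

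**New results.**

**Theorem 1.** *Every non-complete edge-maximal graph with $n$ vertices on a surface $\Sigma$ of Euler genus $g$ has at least $3n-6+g$ edges. That is, $D(\Sigma)\le 2g$.*

**Theorem 2.** *Let $h,g\ge1$. For every sufficiently large $n$ there are non-complete $n$-vertex edge-maximal graphs*

1. *on $\mathbb S_h$ with deficiency $2\lfloor h/2\rfloor$;*
2. *on $\mathbb N_g$ with deficiency $\lfloor g/5\rfloor$.*

The main theorem of [5] is stated in terms of *impurity*: the largest difference between the edge counts of two edge-maximal graphs with the same number of vertices. Two such graphs are both complete or both non-complete, and $n$-vertex triangulations exist for all large $n$. So all three new bounds also hold for the impurity. The optimal constants remain open.

The proofs make repeated use of re-embedding a single edge, which is the basic operation in [1]. Gluing along triangles appears in [1, 5]. Apart from standard facts [6], the only outside result used is a theorem of Huneke [3], stated in Section 4.3.

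## 2. Conventions

A *corner* is the gap between two consecutive edges in the rotation at a vertex. The facial walks traverse each corner, and each of the two *sides* of each edge, exactly once. An embedding is *cellular* if all its faces are discs. In a cellular embedding with $f$ faces we have $m=n+f+g-2$, and the deficiency equals $\sum_F(|F|-3)$.

To *move* an edge $pq$ into a face containing $p$ and $q$ is to draw a new copy of $pq$ across that face and then delete the old copy.

For a non-separating simple closed curve $\gamma$ in $\Sigma$, let $\Sigma_\gamma$ be the surface obtained by cutting along $\gamma$ and capping the boundary with discs.

* If $\gamma$ is one-sided, we recover $\Sigma$ by adding a crosscap in any disc of $\Sigma_\gamma$.
* If $\gamma$ is two-sided, then $\Sigma_\gamma$ has Euler genus $g-2$. We recover $\Sigma$ by adding a handle, twisted if necessary, between any two disjoint discs.

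Whenever we draw edges on a handle, one of its two boundary circles carries at most two relevant vertices. Twisting therefore makes no difference.

## 3. The upper bound

Let $G$ be non-complete and edge-maximal on $\Sigma$, with vertex set $V$. A *drawing* is an embedding in $\Sigma$ of a multigraph obtained from $G$ by adding zero or more parallel edges. We shall show that, unless a reduction to smaller genus applies, an embedding of $G$ has at least $2n-4$ faces.

### 3.1 Topological preliminaries

**Lemma 3.** *$G$ is 2-connected, and in every drawing:*

(a) *the vertices on each face form a clique;*

(b) *every face is a disc;*

(c) *a simple closed curve meeting the drawing only in one vertex is two-sided;*

(d) *the two sides of each edge lie on different faces.*

*Proof.* By deleting parallel edges, it suffices to consider embeddings of $G$.

Part (a) follows from maximality, and it implies that $G$ is connected. It also implies that consecutive neighbours of a vertex are adjacent. So every neighbourhood is connected, and $G$ has no cut vertex.

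*Parts (b) and (c).* We first show that $G$ embeds in no surface $\Sigma_\gamma$. Suppose it does, and choose non-adjacent vertices $x,y$ with a common neighbour $v$. If $\gamma$ is two-sided, draw $xy$ on the handle.

If $\gamma$ is one-sided, delete the edges $vw_1,\dots,vw_k$ lying between $vx$ and $vy$ on one side of the rotation at $v$. There is now an empty disc with $v,x,w_1,\dots,w_k,y$ on its boundary. Put the crosscap in this disc and draw $xy$ through it. Cutting the resulting Möbius band along $xy$ leaves a disc, in which we redraw the edges $vw_i$. In both cases $G+xy$ embeds in $\Sigma$, a contradiction.

Since $G$ is connected, a face that is not a disc contains a non-separating simple closed curve. This proves (b). Contracting a one-sided curve $\gamma$ that meets $G$ in just one vertex would embed $G$ in $\Sigma_\gamma$. This proves (c).

*Part (d).* Suppose that both sides of $ab$ lie on one face. Then some simple closed curve $\gamma$ crosses $ab$ once and otherwise avoids $G$. It crosses a cycle exactly once, so it is non-separating. Sliding the crossing point to $a$ and applying (c) shows that it is two-sided. So $G-ab$ embeds in $\Sigma_\gamma$, and we have a handle to spare. We use it in two ways.

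(i) *Any distinct $x\in N(a)\setminus\{b\}$ and $y\in N(b)\setminus\{a\}$ are adjacent.* Attach the handle to thin discs alongside $ax$ and $by$, and draw $ab$ and $xy$ on it.

(ii) *If $x$ is a common neighbour of $a$ and $b$, then so is every $z\in N(x)\setminus\{a,b\}$.* Delete the edges $xy_1,\dots,xy_k$ lying between $xa$ and $xz$ on the side not containing $xb$. Attach one end of the handle to an empty disc with $a,y_1,\dots,y_k,z$ in this order on its boundary. Attach the other end to a thin disc alongside $xb$. Draw $ab$ on the handle. Cutting the handle along $ab$ leaves a disc with boundary order
$$a,y_1,\dots,y_k,z,a,b,x,b .$$
In this disc draw all the edges $xy_i$, together with $za$ and $zb$. By maximality, $za$ and $zb$ are edges of $G$.

Let $C=N(a)\cap N(b)$. This set is non-empty because $N(a)$ is connected and has at least two vertices. By (i), every neighbour of $a$ or $b$ outside $\{a,b\}$ is equal or adjacent to a vertex of $C$. By (ii), no edge leaves $C\cup\{a,b\}$, so this set is $V$. By (i), $C$ is a clique. Hence $G$ is complete, a contradiction. ∎

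**Lemma 4.** *Suppose that $c$ has degree at least 3 in $G$, and that in some drawing two edges $ca,cb$ with $a\ne b$ lie on the same two faces. Then $G'=G-ca-cb$ is a non-complete edge-maximal graph on a surface of Euler genus $g-2$.*

*Proof.* By Lemma 3(a), $ab$ is an edge. Take a simple closed curve $\gamma$ through the two faces that crosses $ca$ and $cb$ once each.

Since $G-c$ is connected and $c$ has a third neighbour, some cycle contains $ca$ but not $cb$. So $\gamma$ is non-separating. Sliding both crossing points to $c$ turns $\gamma$ into the concatenation of two curves as in Lemma 3(c). So $\gamma$ is two-sided, and $G'$ embeds in $\Sigma_\gamma$.

Suppose that $G'+e$ embeds in $\Sigma_\gamma$ for some non-edge $e$ of $G'$. Attach a handle between a disc at $c$ and a disc alongside $ab$. Draw on it whichever of $ca,cb$ are missing.

If $e\notin E(G)$, this contradicts the maximality of $G$. Otherwise we have embedded $G$ in $\Sigma$ with a single edge on the handle, contradicting Lemma 3(d). ∎

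The deficiency of $G'$ is 4 less than that of $G$. So, by induction on $g$, in proving Theorem 1 we may assume:

> **(P)** No drawing satisfies the hypothesis of Lemma 4.

### 3.2 Arcs and stranded vertices

Let $Y$ be a non-empty proper subset of $V$. An edge is *inner* if both its ends lie in $Y$. A *$Y$-drawing* is a drawing with no parallel inner edges. For a $Y$-drawing $H$ we make the following definitions.

* An *arc* is a segment $p\,x_1\dots x_r\,q$ of a facial walk, where $r\ge1$, $p,q\in Y$ and $x_1,\dots,x_r\notin Y$. We allow $p=q$. Each side of an edge leaving $Y$ lies on exactly one arc.
* $\Gamma$ is the simple graph on $Y$ in which distinct vertices are adjacent if some arc joins them.
* A vertex of $Y$ is *stranded* if it has a neighbour outside $Y$ but has no neighbour in $\Gamma$.
* A *$\{p,q\}$-face* is a face whose set of vertices in $Y$ is exactly $\{p,q\}$.
* $\varphi(H,Y)$ is the number of faces containing at least two distinct vertices of $Y$.
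* $\psi(H,Y)$ is $\varphi(H,Y)$ plus the number of stranded vertices.

**Proposition 5.** *If $G[Y]$ is connected, then $\psi(H,Y)\ge 2|Y|-2$ for every $Y$-drawing $H$.*

*Proof of Theorem 1 from Proposition 5.* Let $H$ be an embedding of $G$ with $f$ faces, and let $Y=V\setminus\{v\}$ for any vertex $v$. Then $G[Y]$ is connected. Every arc has the form $p\,v\,q$ with $p\neq q$, so no vertex is stranded. Hence $f\ge\varphi(H,Y)\ge 2n-4$, and
$$m=n+f+g-2\ge 3n-6+g. \qquad ∎$$

It remains to prove Proposition 5.

Moving an inner edge changes no arc. It also preserves $\varphi$. Indeed, the new copy splits a counted face into two counted faces, and by Lemma 3(d) deleting the old copy merges two distinct counted faces.

To *close* an arc $\alpha$ with ends $p\ne q$ is to move $pq$ alongside $\alpha$. Then $\alpha$ and $pq$ bound a $\{p,q\}$-face, which we call a *closed face*.

**Lemma 6.** *Let $c$ be a stranded vertex with a neighbour in $Y$.*

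(a) *The vertex $c$ has at least three neighbours in $Y$.*

(b) *Choose a side of an edge $cw$ with $w\notin Y$, and a side of an inner edge $cz$. Then $H$ can be re-embedded in $\Sigma$, with the facial walks reconnected only at $c$, as follows. First one face containing an inner edge is split in two. Then the faces at the two chosen sides, which are distinct, are merged. In particular, $wz\in E(G)$.*

*Proof.* Every arc starting at $c$ ends at $c$. So a facial walk entering $c$ along an inner edge visits no other vertex of $Y$ until it leaves $c$ along an inner edge.

(a) By Lemma 3(d), the entering and leaving edges are different. If $c$ had exactly two inner edges, they would lie on the same two faces. Since $c$ also has a neighbour outside $Y$, this contradicts (P).

(b) Call a corner at $c$ *mixed* if exactly one of its two edges is inner. The observation above pairs up the mixed corners: a facial walk leaving the inner edges at one mixed corner returns to them at another.

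An odd number of mixed corners lie between $cw$ and $cz$ on each side of the rotation. So some pair separates $cw$ from $cz$. Join these two corners across their common face $F$, which contains an inner edge. This gives a simple closed curve $\gamma$ meeting $H$ only at $c$.

The curve $\gamma$ is two-sided by Lemma 3(c). It is non-separating because $w$ and $z$ are connected in $G-c$. Cutting along $\gamma$ and capping splits $F$ into two faces, and splits $c$ into vertices $c_1,c_2$ incident with $cw,cz$ respectively.

Attach a handle at the corners of $c_1$ and $c_2$ next to the chosen sides. Draw an edge $c_1c_2$ on it and contract that edge. This re-embeds $H$ in $\Sigma$. The two corners lay on different faces, since otherwise we would have created a face that is not a disc. So two distinct faces have been merged. Finally, $wz\in E(G)$ by Lemma 3(a). ∎

Now suppose that no vertex is stranded for $Y$. Fix $y\in Y$ and put $Y'=Y\setminus\{y\}$. For $c\in N_\Gamma(y)$, let $s(c)$ be the number of $\{y,c\}$-faces (with respect to $Y$), reduced by 1 if $c$ is stranded for $Y'$. Then
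$$\psi(H,Y)-\psi(H,Y')\ \ge \sum_{c\in N_\Gamma(y)}s(c). \tag{1}$$

To see this, note that the $\{y,c\}$-faces are counted for $Y$ but not for $Y'$. So it suffices to check that no $q\in Y'\setminus N_\Gamma(y)$ is stranded for $Y'$.

* If $q$ has a neighbour outside $Y$, then an arc joins $q$ to another vertex of $Y'$. This is also an arc for $Y'$.
* Otherwise, the only possible edge from $q$ leaving $Y'$ is $qy$. An arc from $q$ to itself would use both sides of this edge, contrary to Lemma 3(d).

**Lemma 7.** *Suppose that $|Y|\ge3$, that $G[Y]$ is 2-connected, and that no vertex is stranded for $Y$. Let $C\subseteq N_\Gamma(y)$. Assume that either $|C|=2$, or $|C|=3$ and two members of $C$ are adjacent in $\Gamma$. Then some $Y'$-drawing $H'$ satisfies*
$$\psi(H',Y')\le\psi(H,Y)-|C|.$$

*Proof.* We modify $H$ without changing the arcs for $Y$ or increasing $\varphi(H,Y)$. By (1), it suffices to reach a drawing with $s\ge0$ on $N_\Gamma(y)$ and $s\ge1$ on $C$.

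For each $c\in N_\Gamma(y)$, close one arc joining $y$ to $c$. These moves do not disturb each other's closed faces, so now $s\ge0$.

Suppose that $s(c)=0$ for some $c\in C$. Then $c$ is stranded for $Y'$, and we *repair* it as follows.

1. Choose a neighbour $z\in Y'\setminus C$ of $c$ that was not chosen in an earlier repair.
2. Apply Lemma 6(b) to $Y'$, using either side of $cz$ and the side of $cy$ that is not on its closed face.
3. Move $yz$ into the merged face, placing it next to that side of $cy$ at $y$.

Step 2 does not increase $\varphi(H,Y)$, since the split adds at most one and the merge subtracts one. It affects none of the closed faces, because each of them has only one edge of $G[Y]$, and that edge is incident with $y$.

Step 3 destroys only the closed face of $z$, if there is one. It makes $c\,y\,z$ an arc for $Y'$, so neither $c$ nor $z$ is now stranded for $Y'$. Thus $s(c)\ge1$, and still $s\ge0$ throughout $N_\Gamma(y)$.

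A later repair uses two vertices outside $\{c,z\}$, so it preserves the arc $c\,y\,z$. Closed faces of members of $C$ are never destroyed. Hence no vertex is repaired twice.

It remains to justify step 1. If $|C|=2$, there are at most two repairs. If $|C|=3$, the two members adjacent in $\Gamma$ are never stranded for $Y'$, so there is at most one repair. In both cases at most two neighbours of $c$ in $Y'$ are forbidden. Since $G[Y']$ is connected, Lemma 6(a) provides a third. ∎

### 3.3 Proof of Proposition 5

We use induction on $|Y|$. The case $|Y|=1$ is trivial, and the case $|Y|=2$ follows from Lemma 3(d).

**Cut vertices.** Suppose that $G[Y]$ has a cut vertex $c$. Write $Y=Y_1\cup Y_2$, where $Y_1\cap Y_2=\{c\}$, each $G[Y_i]$ is connected with at least two vertices, and no edge joins $Y_1\setminus\{c\}$ to $Y_2\setminus\{c\}$.

By Lemma 3(a), no face meets both $Y_1\setminus\{c\}$ and $Y_2\setminus\{c\}$. So $\varphi(H,Y)=\varphi(H,Y_1)+\varphi(H,Y_2)$, and a vertex other than $c$ that is stranded for $Y_i$ is stranded for $Y$. By the last assertion of Lemma 6(b), $c$ is stranded for neither $Y_i$. Therefore
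$$\psi(H,Y)\ge\psi(H,Y_1)+\psi(H,Y_2)\ge2|Y|-2.$$

So assume that $G[Y]$ is 2-connected, and suppose for a contradiction that $\psi(H,Y)\le2|Y|-3$. By induction,
$$\psi(H',Y\setminus\{y\})\ge2|Y|-4 \tag{2}$$
for every $y\in Y$ and every $(Y\setminus\{y\})$-drawing $H'$.

**We may assume that no vertex is stranded.** A stranded vertex $q$ has a corner $x\,q\,y$ with $x\notin Y$ and $y\in Y$. By Lemma 3(a), $xy\in E(G)$. Add a parallel copy of $xy$ alongside this corner. This increases $\varphi$ by at most one, adds $qy$ to $\Gamma$, and removes no edge of $\Gamma$. So $\psi$ does not increase, and the number of stranded vertices decreases. Repeat until none remain.

**The graph $\Gamma$ is a matching.** By Lemma 7 and (2), $\Gamma$ has maximum degree at most 1. It has an edge $ab$, because some edge of $G$ leaves $Y$.

The number of arc ends at $a$ is even, since every edge has two sides. So there are at least two arcs $\alpha,\beta$ joining $a$ to $b$.

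**We may assume that $\alpha$ shares a face with a vertex $y\in Y\setminus\{a,b\}$.** Close $\alpha$, and let $F$ be the face on the other side of $ab$.

Suppose that $F$ is also an $\{a,b\}$-face. Then (1) and (2), applied to the deletion of $a$, show that $b$ is stranded for $Y\setminus\{a\}$. Apply Lemma 6(b) at $b$, as in step 2 of a repair, to merge $F$ with a face containing a third vertex of $Y$. This preserves the arcs and the closed face of $\alpha$, and does not increase $\psi(H,Y)$.

We may therefore assume that $F$ contains a vertex $y\in Y\setminus\{a,b\}$. Now close $\beta$. Deleting the old copy of $ab$ puts $\alpha$ and $y$ on a common face.

**The contradiction.** Let $x$ be an internal vertex of $\alpha$. Then $xy\in E(G)$. Since $y$ is not stranded, it has a neighbour $c$ in $\Gamma$. Since $\Gamma$ is a matching, $c\notin\{a,b\}$.

Add a parallel copy of $xy$ across the common face, starting from a corner of $x$ on $\alpha$. This replaces $\alpha$ by arcs joining $y$ to $a$ and to $b$, and leaves all other arcs unchanged. In the new $Y$-drawing:

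* no vertex is stranded, and $\psi\le 2|Y|-2$;
* $a,b,c$ are all neighbours of $y$ in $\Gamma$;
* $a$ and $b$ are still joined by $\beta$.

Lemma 7 with $C=\{a,b,c\}$ gives $\psi(H',Y\setminus\{y\})\le2|Y|-5$, contradicting (2). This proves Proposition 5 and Theorem 1. ∎

## 4. The lower bounds

### 4.1 Bricks

A connected graph of deficiency at most 2 on a surface $S$ embeds in no surface of smaller Euler genus. So all its embeddings in $S$ are cellular.

Call such a graph $B$ a *brick on $S$* if it has a triangle $\Delta$ with these two properties:

* $\Delta$ bounds a face in some embedding of $B$ in $S$;
* in every embedding of $B$ in $S$, each non-triangular face is a 4-face whose vertices form a clique not containing $\Delta$.

For example, $K_6$ on $\mathbb N_1$ and $K_7$ on $\mathbb S_1$ are bricks of deficiency 0.

**Lemma 8.** *For $i=1,\dots,k$, let $B_i$ be a brick of deficiency $d_i$ on a surface $S_i$ of Euler genus $g_i$. Suppose that all $S_i$ are orientable, or that all $g_i$ are odd. Then, for all large $n$, the connected sum $\Sigma$ of the $S_i$ has a non-complete $n$-vertex edge-maximal graph of deficiency $\sum d_i$.*

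*Proof.* Take a planar triangulation, of any sufficiently large order, with $k$ vertex-disjoint faces. Identify their boundaries with the triangles $\Delta_i$ of the bricks. The resulting graph $G$ is non-complete, and embeds in $\Sigma$ with deficiency $\sum d_i$.

Suppose that $G+e$ embeds in $\Sigma$, and consider the induced embedding of $G$. Take disjoint thin neighbourhoods $R_i$ of the $B_i$, and cut $\Sigma$ along all their boundary circles. The Euler genera of the pieces sum to at most $g=\sum g_i$, with equality only if every one of these circles separates $\Sigma$.

Each $R_i$ has Euler genus at least $g_i$. So equality holds throughout, and all the other pieces are planar. By the hypothesis on the $S_i$, capping $R_i$ gives an embedding of $B_i$ in $S_i$. Its faces correspond bijectively to the components of $\Sigma\setminus B_i$.

The graph $G-V(B_i)$ is connected, and each vertex of $\Delta_i$ has a neighbour in it. So it lies in a single component of $\Sigma\setminus B_i$, whose boundary contains all of $V(\Delta_i)$. Every other component is a disc and a face of $G$. In particular, the $d_i$ four-faces of $B_i$ are faces of $G$.

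These faces induce cliques, so $e$ lies in none of them. Add a diagonal to each of them in $G+e$. We obtain an embedded multigraph with $3(n+g-2)+1$ edges in which all facial walks have length at least 3. This contradicts Euler's formula. ∎

Both of our bricks are obtained by putting new vertices in prescribed faces.

**Lemma 9.** *Let $\mathcal C$ be a non-empty family of edge-disjoint cycles in a connected graph $K$, all facial in some embedding of $K$ in $S$. Form $B$ by adding, for each cycle in $\mathcal C$, an apex adjacent to its vertices. Suppose that $B$ has deficiency at most 2 on $S$, and that:*

(i) *in every embedding of $B$ in $S$, the rotation at each apex follows its cycle;*

(ii) *whenever $K$ is embedded in $S$ with all cycles of $\mathcal C$ facial, every other non-triangular face is a 4-face whose diagonals are edges of $K$ lying on no cycle of $\mathcal C$.*

*Then $B$ is a brick on $S$.*

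*Proof.* Take any embedding of $B$ in $S$. Consider in turn each edge $pq$ of each cycle in $\mathcal C$, and let $s$ be the apex of that cycle. If $spq$ is not already a face, use (i) to move $pq$ alongside the path $p\,s\,q$.

The cycles are edge-disjoint, so in the end all the triangles $spq$ are faces. Thus (ii) applies to the final embedding.

If any move was made, the last one left a face of length at least 4 in which the moved edge is a diagonal. This contradicts (ii). So no move was made, and (ii) describes the original embedding. We may take $\Delta$ to be any triangle $spq$. ∎

### 4.2 A brick of deficiency 1 on $\mathbb N_5$

Take five *numbers* $1,\dots,5$ and eight *letters* $a,a',b,b',c,c',d,d'$ as vertices. The eight *black* quadrilaterals are
$$1a3b,\quad 2a'3b',\quad 1c5d,\quad 2c'5d',\quad 2a4c,\quad 2b4d,\quad 1a'4d',\quad 1b'4c'.$$
The eight *standard white* quadrilaterals are
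$$1x2x'\ \ (x=a,b,c,d),\qquad 3x4x'\ \ (x=a,b),\qquad 4x5x'\ \ (x=c,d).$$

Each of the 32 edges lies on one quadrilateral of each colour. At each letter the four corners form a single cycle. At the numbers they form the following cycles.

| vertex | rotation | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|---|
| 1 | $a'\,a\,b\,b'\,c'\,c\,d\,d'$ | + | − | + | − |
| 2 | $a\,a'\,b'\,b\,d\,d'\,c'\,c$ | − | + | + | − |
| 3 | $a'\,a\,b\,b'$ | + | − | | |
| 4 | $a'\,a\,c\,c'\,b'\,b\,d\,d'$ | + | + | − | − |
| 5 | $c'\,c\,d\,d'$ | | | + | − |

The sign of $x$ is $+$ if $x'$ immediately precedes $x$, and $-$ if it immediately follows $x$.

So the 16 quadrilaterals form a surface of Euler characteristic $13-32+16=-3$, which is $\mathbb N_5$. Let $K$ consist of these 32 edges together with
$$M=\{12,\ 34,\ 45,\ aa',\ bb',\ cc',\ dd'\}.$$
Draw the edges of $M$, in this order, in the faces
$$1b2b',\quad 3a4a',\quad 4c5c',\quad 1a2a',\quad 3b4b',\quad 1c2c',\quad 4d5d'.$$

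Let $\mathcal C$ be the family of black cycles, and form $B$ as in Lemma 9. Then $B$ has 21 vertices and 71 edges, so its deficiency on $\mathbb N_5$ is 1.

**Lemma 10.** *$B$ is a brick on $\mathbb N_5$.*

*Proof.* Every embedding of $B$ in $\mathbb N_5$ has just one non-triangular face, bounded by a 4-cycle. So each apex lies on at least three triangular faces. The black cycles are induced in $K$, and condition (i) of Lemma 9 follows.

For (ii), embed $K$ with all black cycles facial. The remaining faces have total length $78-32=46$, so they are one 4-face and 14 triangles.

Every triangle of $K$ contains exactly one edge of $M$. So the 14 triangles use all 14 sides of the edges of $M$. Deleting $M$ therefore leaves eight non-black 4-faces, which we call white. Seven of them contained one edge of $M$ each. Every remaining edge lies on one black and one white face.

It suffices to show that all white faces are standard, since then both their diagonals lie in $M$. We name a corner by the two neighbours that bound it.

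Let $x\in\{a,b\}$. The black corners at $x$ are $13$ and $24$, and those at $x'$ are $23$ and $14$. The white face that contained $xx'$ has the same corner at $x$ and at $x'$. This corner is black at neither vertex, so it is $12$ or $34$, and the face is standard. The second white corner, at both $x$ and $x'$, is the other member of $\{12,34\}$. Call it $e(x)$.

For $x\in\{c,d\}$, the same argument gives a standard face and a corner $e(x)\in\{12,45\}$.

The other four white faces use exactly these eight second corners. Three of those faces contained $12$, $34$ and $45$. Hence $e$ maps $\{a,b,c,d\}$ onto $\{12,34,45\}$.

An edge with one preimage gives a standard face. Exactly one edge $st$ has two preimages $x,y$, and one of the following holds:

* $st=34$ and $\{x,y\}=\{a,b\}$;
* $st=45$ and $\{x,y\}=\{c,d\}$;
* $st=12$, with $x\in\{a,b\}$ and $y\in\{c,d\}$.

In each case the table shows that the signs of $x$ and $y$ agree at one of $s,t$ and differ at the other.

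Suppose that the two remaining white faces are not standard. Then, at both $s$ and $t$, the corners $xx',yy'$ in the table are replaced by the same pair of corners: either $xy,x'y'$ or $xy',x'y$. All other corners are unchanged.

The first replacement breaks the rotation into two cycles at the vertex where the signs differ. The second does so at the vertex where they agree. Both are impossible in a surface. ∎

### 4.3 A brick of deficiency 2 on $\mathbb S_2$

We use the following theorem of Huneke [3]: *no simple graph on 9 vertices triangulates $\mathbb S_2$.* Sun [7] showed from this that $K_8$ has no embedding in $\mathbb S_2$ with a 5-face. We take that argument further.

**Lemma 11.** *Every embedding of $K_8$ in $\mathbb S_2$ has a perfect matching $M$ with the following property. The faces of $K_8-M$ are eight triangles and the six quadrilaterals $uvu'v'$, where $uu',vv'$ are distinct edges of $M$. Each edge of $K_8-M$ lies on one triangle and one quadrilateral.*

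*Proof.* The deficiency is 2. Adding a vertex inside a 5-face would contradict Huneke's theorem. So there are two 4-faces $Q,Q'$, and all other faces are triangles. We claim that in every such embedding:

> (∗) $V(Q)\cap V(Q')$ is empty or is a diagonal of both faces.

A diagonal of one face is not an edge of the other, since moving it would create a 5-face. So if the faces share three vertices, then they have two consecutive edges in common. This is impossible at a vertex of degree 7.

Suppose that they share exactly one edge and its two ends. Delete that edge and add a vertex adjacent to all six vertices of the resulting hexagon. This gives a 9-vertex triangulation.

Suppose that they share exactly one vertex $v$. Split $v$ at its corners in $Q$ and $Q'$ into adjacent vertices $v_1,v_2$. Each 4-face becomes a pentagon $v_1pqrv_2$. If $q$ is adjacent to $v_1$, add $v_2p$ and $v_2q$. Otherwise add $v_1q$ and $v_1r$. Again we obtain a simple 9-vertex triangulation. This proves (∗).

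Let $Q=aba'b'$. The edge $aa'$ lies on two triangles $aa'x$ and $aa'y$. Call $\{x,y\}$ its *opposite pair*. Moving $aa'$ into $Q$ replaces the 4-face $Q$ by $axa'y$. The opposite pair is not $\{b,b'\}$, since otherwise $b$ would have degree 2.

*Case 1: $Q'=cdc'd'$ is disjoint from $Q$.* Put $M=\{aa',bb',cc',dd'\}$. Applying (∗) after moving $aa'$ shows that its opposite pair is $\{c,c'\}$ or $\{d,d'\}$. The symmetric statement holds for each edge of $M$.

So $K_8-M$ has six quadrilateral faces of the required form. They are distinct cycles, since no vertex has degree 2. Hence they cover each of the 24 edges once. The other eight faces are triangles.

*Case 2: $Q'=aca'c'$.* Let $d,d'$ be the remaining vertices. Applying (∗) after a move shows that the opposite pair of $bb'$ is $\{c,c'\}$ or $\{d,d'\}$. Likewise, that of $cc'$ is $\{b,b'\}$ or $\{d,d'\}$.

If neither is $\{d,d'\}$, then the faces $bb'c$, $bb'c'$ and $bcc'$ surround $b$, which is impossible. So moving one of $bb',cc'$ gives Case 1, with the moved edge in $M$. This move does not change the embedding of $K_8-M$. ∎

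Call the eight triangles in Lemma 11 *plain*. Every other triangular face is half of a quadrilateral and contains one edge of $M$.

**Lemma 12.** *In any embedding of $K_8$ in $\mathbb S_2$, the plain triangles are the only family of eight edge-disjoint triangular faces.*

*Proof.* Each plain triangle meets three edges of $M$ and *misses* the fourth. Each vertex lies in three plain triangles, and these miss three different edges of $M$. So each edge of $M$ is met by six plain triangles and missed by two.

A plain triangle intersects six others. These must be exactly the six that miss a different edge of $M$.

Let $\mathcal T$ be another family of eight edge-disjoint triangular faces. Each vertex lies in exactly three members of $\mathcal T$. Suppose that $\mathcal T$ uses $j\ge1$ edges of $M$, and so omits $j$ plain triangles.

If $vv'\in M$ is unused, the members of $\mathcal T$ at $v$ divide the six other edges at $v$ into consecutive pairs. There is only one way to do this, so these members are plain. The same holds at $v'$. Hence every omitted triangle misses $vv'$, and $j\le2$.

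On the other hand, an omitted triangle meets three edges of $M$, and by the previous paragraph all three are used. So $j\geq 3$. Therefore no edge of $M$ is unused, and $j=4$. In particular, the four omitted triangles cover all eight vertices.

The four non-plain members of $\mathcal T$ lie in four different quadrilaterals. Consider the member lying in the quadrilateral with diagonals $e,e'\in M$. It shares edges with two omitted triangles, which have a common vertex. These two triangles therefore miss the two edges of $M\setminus\{e,e'\}$.

Any four distinct pairs from a 4-element set cover that set. So the four omitted triangles miss four different edges of $M$, and hence they pairwise intersect.

If three of them share a vertex, then the fourth lies within the seven vertices of those three. Otherwise the four cover only six vertices. In neither case do they cover eight, a contradiction. ∎

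For completeness, here is an explicit embedding of $K_8$ in $\mathbb S_2$. Take the nonzero vectors of $\mathbb F_3^2$ as vertices. For linearly independent $u,v$, take the triangle $\{u,v,-u-v\}$ and the quadrilateral $(u,v,-u,-v)$. The corners at $v$ form the single cycle
$$u,\ -u-v,\ u+v,\ -u+v,\ u-v,\ -u .$$
So we have a surface of Euler characteristic $8-24+14=-2$.

Direct $u\to v$ when $\det(u,v)=1$. Every face is then a directed cycle. Orienting the triangles forwards and the quadrilaterals backwards shows that the surface is $\mathbb S_2$. Finally, draw the four edges $\{v,-v\}$ in four different quadrilaterals.

Let $\mathcal C$ be the eight plain triangles of this embedding, and form $B$ as in Lemma 9. It has 16 vertices and 52 edges, so its deficiency on $\mathbb S_2$ is 2. Condition (i) is automatic for apexes of degree 3, and condition (ii) follows from Lemmas 11 and 12. Hence **$B$ is a brick of deficiency 2 on $\mathbb S_2$.**

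### 4.4 Proof of Theorem 2

For $\mathbb S_h$, apply Lemma 8 to $\lfloor h/2\rfloor$ copies of the brick on $\mathbb S_2$, together with $K_7$ on $\mathbb S_1$ if $h$ is odd.

For $\mathbb N_g$, apply Lemma 8 to $\lfloor g/5\rfloor$ copies of the brick on $\mathbb N_5$, together with $g-5\lfloor g/5\rfloor$ copies of $K_6$ on $\mathbb N_1$. ∎
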